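\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\renewcommand{\qedsymbol}{$\blacksquare$}
\allowdisplaybreaks

\title[Mean field games with data at sparse sets of times]
{Lipschitz stability for states and sources of the mean field game
equations by data at sparse sets of times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a linearized mean field game system with coefficients depending on
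$(x,t)$, under a Robin boundary condition. First we prove that the state is
determined with Lipschitz stability by $L^2$ Dirichlet data on an arbitrary
subboundary at two sequences of instants, or by interior data over an
arbitrary set of times of positive measure. Second, we prove the Lipschitz
stability for an inverse source problem by data of the same kind and one
snapshot of each component. The two snapshots may be taken at different
times. Examples show that our sampling rate is critical, and that uniqueness
of a smooth source can fail if the snapshot is taken at the initial time.
\end{abstract}

\maketitle

\section{Introduction}

A mean field game describes an equilibrium of a large population of agents by
a value function $u$ and a density $v$ (Lasry and Lions \cite{LL}). Let
$\Om\subset\R^d$ be a bounded domain with smooth boundary and outward unit
normal $\nu$, and put $Q:=\Om\times(0,T)$, $\Sigma:=\pa\Om\times(0,T)$.
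A model system is
\begin{equation}\label{mfg}
\left\{\begin{aligned}
&\pa_tu+\alpha(x,t)\Delta u-\tfrac12k(x,t)|\nabla u|^2+c(x,t)v=F,\\
&\pa_tv-\Delta(\alpha(x,t)v)-\dv(k(x,t)v\nabla u)=G\qquad\mbox{in }Q.
\end{aligned}\right.
\end{equation}

Klibanov, Li and Liu \cite{KLL2} proved a H\"older estimate of the state
$(u,v)$ by Cauchy data on all of $\Sigma$. Imanuvilov, Liu and Yamamoto
\cite{ILY1} proved Lipschitz estimates, both for the state and for spatial
factors of $F$ and $G$, by data on $\Gamma\times(0,T)$ with an arbitrary
subboundary $\Gamma$. Their extended version \cite{ILY2} includes Robin
conditions. These two papers are the closest to the present one. For inverse
coefficient problems we refer to Imanuvilov and Yamamoto \cite{IY23} and
Klibanov \cite{Kl}, and for data at $t=0$ or $t=T$ to \cite{KLL1}, \cite{LY}.
See also the monograph \cite{KL}.

To our knowledge, all the estimates for such systems by lateral or interior
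data require observation throughout a time interval. Moreover the estimates in
\cite{ILY1}, \cite{ILY2} contain first derivatives of the lateral data for the
state, and second derivatives for the sources. Our purpose is to show that
much smaller sets of times suffice, and that no derivatives of these data are
needed.

We treat the linearized system of \cite{ILY1}, \cite{ILY2}:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pa_tu+A(t)u=c_0(x,t)v+F,\\
&\pa_tv-B(t)v=A_0(t)u+G\qquad\mbox{in }Q,
\end{aligned}\right.
\end{equation}
\begin{equation}\label{bc}
\pa_{\nu_A}u-p_1u=h_1,\qquad \pa_{\nu_B}v-p_2v=h_2\qquad\mbox{on }\Sigma.
\end{equation}
All functions are real-valued, and
\begin{gather*}
A(t)=\sum_{i,j=1}^da_{ij}\pa_i\pa_j+\sum_{j=1}^da_j\pa_j+a_0,\qquad
B(t)=\sum_{i,j=1}^db_{ij}\pa_i\pa_j+\sum_{j=1}^db_j\pa_j+b_0,\\
A_0(t)=\sum_{|\gamma|\le2}\widetilde a_\gamma\pa_x^\gamma,\qquad
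\pa_{\nu_A}=\sum_{i,j=1}^da_{ij}\nu_i\pa_j,\qquad
\pa_{\nu_B}=\sum_{i,j=1}^db_{ij}\nu_i\pa_j.
\end{gather*}
We assume that $a_{ij},b_{ij},p_1,p_2\in C^1(\ov Q)$ and that the other
coefficients belong to $L^\infty(Q)$, all with norms at most $M$. The matrices
$(a_{ij})$ and $(b_{ij})$ are symmetric with eigenvalues at least $1/M$. We set
\begin{gather*}
H^{2,1}(Q):=L^2(0,T;H^2(\Om))\cap H^1(0,T;L^2(\Om)),\\
\|h\|_*:=\|h\|_{L^2(0,T;H^{1/2}(\pa\Om))}+\|h\|_{H^{1/4}(0,T;L^2(\pa\Om))}.
\end{gather*}

We describe the observation by a set $\OO$ and a finite positive Borel measure
$\mu$ on $(0,T)$, and we measure the data by
$$
D(u,v):=\left(\int_{(0,T)}\left(\|u(\cdot,t)\|^2_{L^2(\OO)}
+\|v(\cdot,t)\|^2_{L^2(\OO)}\right)d\mu(t)\right)^{1/2}.
$$
Since $H^{2,1}(Q)\subset C([0,T];H^1(\Om))$, this makes sense in both of the
following cases.

\smallskip\noindent
{\bf Case (B): boundary data.} Here $\OO=\Gamma$ is a non-empty relatively
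open subset of $\pa\Om$. Given $\kappa>0$, we call $t_*$ {\it
right-admissible} if for some $N>0$
\begin{equation}\label{dense}
\mu\bigl((t_*+\xi,\ t_*+\xi+\kappa\xi^2)\bigr)\ge\xi^N
\qquad\mbox{for all small }\xi>0.
\end{equation}

\smallskip\noindent
{\bf Case (I): interior data.} Here $\OO=\omega$ is a non-empty open subset of
$\Om$, and $\mu$ is the Lebesgue measure restricted to a measurable set
$E\subset(0,T)$. We call $t_*$ {\it right-admissible} if
$|E\cap(t_*,t_*+\xi)|/\xi\to1$ as $\xi\downarrow0$.

\smallskip
In both cases {\it left-admissible} points are defined by reflection about
$t_*$. Our first main result concerns the state.

\begin{thm}\label{T1}
There exists $\kappa>0$, depending only on $\Om,\Gamma,T,M$ and needed only in
Case (B), with the following property. Let $0\le t_-<t_+\le T$, where $t_-$ is
right-admissible and $t_+$ is left-admissible. Then there exists $C>0$,
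depending only on $\Om,\OO,T,M,\mu,t_\pm$, such that
\begin{multline*}
\|(u,v)\|_{H^{2,1}(\Om\times(t_-+\ep,\,t_+-\ep))}\\
\le Ce^{C/\ep}\left(\|(F,G)\|_{L^2(Q)}+\|h_1\|_*+\|h_2\|_*+D(u,v)\right)
\end{multline*}
for all $0<\ep<(t_+-t_-)/2$ and all $u,v\in H^{2,1}(Q)$ satisfying
\eqref{sys} and \eqref{bc}.
\end{thm}

Theorem 1 of \cite{ILY1} follows by taking $\mu$ to be the Lebesgue measure,
$t_-=0$ and $t_+=T$. As in that paper, no a priori bound is imposed on $u,v$.
Our hypothesis concerns $\mu$ only near $t_-$ and $t_+$, so that no data are
needed at the times where the state is estimated. We single out two
consequences. For $\beta>0$, put
$$
\mathcal T_\beta:=\{n^{-\beta},\ T-n^{-\beta};\ n\in\N\}\cap(0,T).
$$

\begin{cor}\label{C1}
{\rm (i)} Let $0<\beta<1$. The estimate of Theorem \ref{T1} holds with
$t_-=0$, $t_+=T$, and $D(u,v)$ replaced by
$\sup_{t\in\mathcal T_\beta}\|(u,v)(\cdot,t)\|_{L^2(\Gamma)}$.

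{\rm (ii)} Let $E\subset(0,T)$ be any set of positive measure. For each compact
interval $J\subset(\operatorname{ess\,inf}E,\operatorname{ess\,sup}E)$ there
exists $C>0$ such that
$$
\|(u,v)\|_{H^{2,1}(\Om\times J)}\le C\left(\|(F,G)\|_{L^2(Q)}+\|h_1\|_*
+\|h_2\|_*+\|(u,v)\|_{L^2(\omega\times E)}\right).
$$
\end{cor}

Indeed, for (i) we give mass $n^{-2}$ to $n^{-\beta}$ and to $T-n^{-\beta}$.
At distance $\xi$ from $0$ or $T$, the spacing of these points is
$O(\xi^{1+1/\beta})=o(\xi^2)$. Thus \eqref{dense} holds for every $\kappa$,
with $N=2/\beta$. For (ii) we take density points of $E$ on the two sides of
$J$.

Part (i) is false for every $\beta>1$ (Proposition \ref{P2}). At the critical
rate, the instants $c/n$ and $T-c/n$ satisfy the hypothesis if $c>1/\kappa$.
Also, the state cannot in general be estimated outside the convex hull of the
support of $\mu$. This is seen from the high eigenmodes of the decoupled heat
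equations.

We turn to the inverse source problem. Let
\begin{equation}\label{src}
F(x,t)=q_1(x,t)f(x),\qquad G(x,t)=q_2(x,t)g(x),
\end{equation}
where $q_1,q_2\in W^{1,\infty}(0,T;L^\infty(\Om))$ are known. As in
\cite{ILY2}, we assume in addition that the $t$-derivatives of
$a_{ij},b_{ij},p_1,p_2$ belong to $C^1(\ov Q)$, and that those of the other
coefficients belong to $L^\infty(Q)$.

\begin{thm}\label{T2}
Let $\kappa$ and $t_\pm$ be as in Theorem \ref{T1}. Let each of
$t_1,t_2\in(t_-,t_+)$ be both right- and left-admissible, and assume
$$
\operatorname*{ess\,inf}_{x\in\Om}|q_1(x,t_1)|>0,\qquad
\operatorname*{ess\,inf}_{x\in\Om}|q_2(x,t_2)|>0.
$$
Then there exists $C>0$ such that
$$
\|f\|_{L^2(\Om)}+\|g\|_{L^2(\Om)}\le C\left(\|u(\cdot,t_1)\|_{H^2(\Om)}
+\|v(\cdot,t_2)\|_{H^2(\Om)}+D(u,v)\right)
$$
whenever $f,g\in L^2(\Om)$ and $u,v,\pa_tu,\pa_tv\in H^{2,1}(Q)$ satisfy
\eqref{sys}, \eqref{src} and \eqref{bc} with $h_1=h_2=0$.
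\end{thm}

Theorem 2 of \cite{ILY1} corresponds to $t_1=t_2$ and the Lebesgue measure,
with $D(u,v)$ replaced by the $H^1(\Gamma\times(0,T))$-norms of
$u,v,\pa_tu,\pa_tv$. In Case (B) we can use a countable set of instants with
at most four accumulation points. In Case (I) the set $E$ is arbitrary, and
$t_1,t_2$ can be any density points of $E$, because $t_\pm$ then exist
automatically. For $t_2=0$ even the uniqueness fails (Proposition \ref{P3}).

For one parabolic equation, observation on measurable sets is well developed.
We refer to Phung and Wang \cite{PW}, Apraiz, Escauriaza, Wang and Zhang
\cite{AEWZ}, and the recent work of Wang and Zhang \cite{WZ} on bounded
potentials depending on $(x,t)$. For coupled parabolic systems see \cite{CL},
\cite{FWYZ}. Several of these works allow sets which are merely measurable
also in $x$, which we do not. On the other hand, they concern evolution in one
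direction of time, whereas \eqref{sys} is not well posed in either direction.
We do not know whether Corollary \ref{C1} (ii) holds with $\Gamma$ in place of
$\omega$, nor whether $\kappa$ has to be small.

Our main tool is a Carleman estimate with a weight $e^{s\Psi(x)+\rho(t)}$ on a
time interval of length $O(1/s)$. It has two features:
\begin{itemize}
\item
The function $\rho$ depends on the set of observation times. It is strongly
convex at unobserved times, and this convexity replaces the missing interior
data.
\item
In a layer of width $1/s$ along a part of $\Gamma$, the estimate holds without
the usual loss of a power of $s$. This allows us to sample the boundary data
at time steps of order $s^{-2}$.
\end{itemize}
The other ingredients are known. The spatial weight, and the use of two
reflected weights for the Neumann condition, come from Fursikov and Imanuvilov
\cite{FI} and Chae, Imanuvilov and Kim \cite{CIK}. Convex weights in time are
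classical for backward uniqueness (Lees and Protter \cite{LP}), and Phung
\cite{Ph} combines Carleman commutators with logarithmic convexity. We pass
from local to global estimates by the telescoping argument of Miller \cite{Mi}
and of \cite{PW}. The proof of Theorem \ref{T2} follows the method of Bukhgeim
and Klibanov \cite{BK}, as developed in \cite{IY98} and \cite{HIY}.

Section 2 contains the Carleman estimate (Theorem \ref{T3}) and the proof of
Theorem \ref{T1}. We prove Theorem \ref{T2} in Section 3 and apply Theorem
\ref{T1} to \eqref{mfg} in Section 4. Section 5 gives the two counterexamples.

\section{Carleman estimate with sampled data and the proof of Theorem 1}

Let $I\subset(0,T)$ be an open interval, $Q_I:=\Om\times I$ and
$\Sigma_I:=\pa\Om\times I$. By $\HH(I)$ and $\HH^1(I)$ we denote the functions
in $H^{2,1}(Q_I)$ and $H^1(Q_I)$ respectively which vanish for $t$ near the
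ends of $I$. A norm without subscript is that of $L^2(Q_I)$. For $s\ge1$ we set
\begin{gather*}
[z]_0:=|z|,\qquad [z]_1^2:=s^{-2}|\pa_tz|^2+|\nabla z|^2+s^2z^2,\\
[z]_2^2:=|\pa_tz|^2+|\nabla^2z|^2+s^2|\nabla z|^2+s^4z^2.
\end{gather*}
For $\psi=\psi(x)$ and $\rho\in W^{2,\infty}(I)$ with $|\rho'|\le s^2$, we set
$$
\|z\|^2_{k,\psi}:=\int_{Q_I}[z]_k^2\,e^{2s\psi+2\rho}dxdt,\qquad k=0,1,2.
$$
Until the proof of Theorem \ref{T1}, the constants and the meaning of ``large
$s$'' depend only on $\Om,\OO,T,M$ and the chosen spatial weights. They do not
depend on $s$, $I$, $\rho$ or $\mu$.

We fix $\delta\in C^\infty(\ov\Om)$ which is positive in $\Om$ and equals
$\operatorname{dist}(x,\pa\Om)$ near $\pa\Om$, so that $\nu=-\nabla\delta$.
Let $a$ be either of the matrices $(a_{ij})$, $(b_{ij})$, and put
$$
P:=\sigma\pa_t+\dv(a\nabla\,\cdot\,),\quad\sigma=\pm1,\qquad
\pa_az:=a\nabla z\cdot\nu.
$$
All weights are chosen for both matrices and both signs at once.

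Let $w\in\HH(I)$ satisfy $\pa_aw=pw$ on $\Sigma_I$, with $p\in C^1(\ov Q)$.
Then
\begin{equation}\label{dt}
2\int_{Q_I}\dv(a\nabla w)\,\pa_tw
=\int_{Q_I}(\pa_ta)\nabla w\cdot\nabla w-\int_{\Sigma_I}(\pa_tp)w^2.
\end{equation}
To see this, replace $\pa_tw$ by $(w(t+\tau)-w(t-\tau))/(2\tau)$, use Green's
formula and the symmetry of $a$, shift $t$ in the second term, and let
$\tau\to0$. Moreover the elliptic estimate for the conormal problem
(\cite[Chapter 2]{Gr}) gives, for almost every $t$,
\begin{equation}\label{ell}
\|w\|_{H^2(\Om)}\le C\|\dv(a\nabla w)\|_{L^2(\Om)}
+C(1+\|p\|_{C^1(\ov Q)})\|w\|_{H^1(\Om)}.
\end{equation}

In Lemmas \ref{L1}--\ref{L4} we assume that $z\in\HH(I)$ and $\pa_az=0$ on
$\Sigma_I$.

\begin{lem}\label{L1}
For $\psi\in C^2(\ov\Om)$ we have
$\|z\|^2_{2,\psi}\le C\|Pz\|^2_{0,\psi}+Cs^4\|z\|^2_{0,\psi}$.
\end{lem}

\begin{proof}
Put $w:=e^{s\psi+\rho}z$. Then $[w]_2$ and $e^{s\psi+\rho}[z]_2$ are
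comparable, $\pa_aw=s(a\nabla\psi\cdot\nu)w$, and
$|Pw|\le e^{s\psi+\rho}|Pz|+Cs|\nabla w|+Cs^2|w|$. Expanding $\|Pw\|^2$ and
using \eqref{dt}, \eqref{ell} and the trace theorem, we obtain
$$
\|\pa_tw\|^2+\|w\|^2_{L^2(I;H^2)}
\le C\|Pz\|_{0,\psi}^2+Cs^2\|w\|^2_{L^2(I;H^1)}+Cs^4\|w\|^2.
$$
We conclude by $\|w\|_{H^1(\Om)}^2\le C\|w\|_{H^2(\Om)}\|w\|_{L^2(\Om)}$.
\end{proof}

For $\eta\in C^2(\ov\Om)$ and $\la>0$ we set
\begin{gather*}
\psi:=e^{\la\eta},\quad\vartheta:=a\nabla\eta\cdot\nabla\eta,\quad
X:=a\nabla\psi,\\
V:=X\cdot\nabla\psi,\quad m:=2\la^2\psi\vartheta,\quad p:=X\cdot\nu,\\
P_1w:=\dv(a\nabla w)+(s^2V-\sigma\rho')w,\qquad
P_2w:=\sigma\pa_tw-2sX\cdot\nabla w-smw,
\end{gather*}
and
$$
\mathcal B(\eta):=s\int_{\Sigma_I}\Bigl\{p\,a\nabla z\cdot\nabla z
-\Bigl(p(2s^2V+sm-\sigma\rho')+\frac\sigma2\pa_tp\Bigr)z^2\Bigr\}
e^{2s\psi+2\rho}.
$$

\begin{lem}\label{L2}
Let $\nabla\eta\ne0$ on a compact set $K\subset\ov\Om$, and fix $\la$
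sufficiently large. There exist $c\in(0,1]$ and $C>0$ such that, if $s$ is
large and $|\rho'|\le cs^2$, then $w:=e^{s\psi+\rho}z$ satisfies
\begin{multline*}
\|P_1w\|^2+\|P_2w\|^2+\int_{Q_I}(cs^3+\rho'')w^2+2\mathcal B(\eta)\\
\le2\|Pz\|^2_{0,\psi}+C\int_{(\Om\setminus K)\times I}(s|\nabla w|^2+s^3w^2).
\end{multline*}
\end{lem}

\begin{proof}
Put $n:=m-\dv X$ and $W:=s^2V-\sigma\rho'$. We have $\pa_aw=spw$ and
$P_1w+P_2w=e^{s\psi+\rho}Pz-snw$. Hence
\begin{equation}\label{square}
\|P_1w\|^2+\|P_2w\|^2+2\int_{Q_I}(P_1w)P_2w\le2\|Pz\|^2_{0,\psi}+Cs^2\|w\|^2.
\end{equation}
We write $a_{ij}$ for the entries of $a$. By \eqref{dt} and integration by
parts, $\int_{Q_I}(P_1w)P_2w$ is the sum of the following four terms:
\begin{align*}
\sigma\int_{Q_I}\dv(a\nabla w)\pa_tw
&=\frac\sigma2\int_{Q_I}(\pa_ta)\nabla w\cdot\nabla w
-\frac{\sigma s}2\int_{\Sigma_I}(\pa_tp)w^2,\\
-2s\int_{Q_I}\dv(a\nabla w)X\cdot\nabla w
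&=2s\int_{Q_I}\sum_{i,j,k}a_{ij}(\pa_iX_k)(\pa_jw)\pa_kw\\
&\quad-s\int_{Q_I}\sum_{i,j}(X\cdot\nabla a_{ij}+a_{ij}\dv X)(\pa_iw)\pa_jw\\
&\quad+s\int_{\Sigma_I}p\,(a\nabla w\cdot\nabla w-2swX\cdot\nabla w),\\
-s\int_{Q_I}\dv(a\nabla w)mw
&=s\int_{Q_I}a\nabla w\cdot(m\nabla w+w\nabla m)-s^2\int_{\Sigma_I}pmw^2,\\
\int_{Q_I}WwP_2w
&=\int_{Q_I}\Bigl(\frac{\rho''-\sigma s^2\pa_tV}2+s^3X\cdot\nabla V-snW\Bigr)w^2\\
&\quad-s\int_{\Sigma_I}pWw^2.
\end{align*}
Since
$a\nabla w\cdot\nabla w-2swX\cdot\nabla w
=(a\nabla z\cdot\nabla z-s^2Vz^2)e^{2s\psi+2\rho}$,
the boundary integrals add up to $\mathcal B(\eta)$. As $\la\to\infty$ we have
\begin{gather*}
\pa_iX_k=\la^2\psi(\pa_i\eta)(a\nabla\eta)_k+O(\la\psi),\qquad
n=\la^2\psi\vartheta+O(\la\psi),\\
X\cdot\nabla V-nV=\la^4\psi^3\vartheta^2+O(\la^3\psi^3).
\end{gather*}
Therefore the sum of the interior integrands is at least
\begin{multline*}
s\psi\Bigl(\frac{\la^2\vartheta}M-C\la\Bigr)|\nabla w|^2
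+s^3\psi^3(\la^4\vartheta^2-C\la^3)w^2+\frac{\rho''}2w^2\\
-C(\la)\bigl(|\nabla w|^2+s^2w^2+s|\rho'|w^2\bigr),
\end{multline*}
where $C$ is independent of $\la$. On $K$ the function $\vartheta$ has a
positive lower bound. We choose $\la$ large, then $c$ small, then $s$ large,
and substitute into \eqref{square}.
\end{proof}

The next lemma shows that convexity of $\rho$ can take the place of interior
data.

\begin{lem}\label{L3}
Let $\omega\Subset\Om$ be non-empty and open. There exist
$\psi_0\in C^2(\ov\Om)$ with $\psi_0\ge1$, and constants $c_1\in(0,1]$ and
$C_1,C>0$, with the following property. If $s$ is large, $S\subset I$ is
measurable and, almost everywhere,
\begin{equation}\label{rho}
|\rho'|\le c_1s^2,\quad\rho''\ge-c_1s^3\quad\mbox{in }I,\qquad
\rho''\ge C_1s^3\quad\mbox{in }I\setminus S,
\end{equation}
then
$$
s^{-1}\|z\|^2_{2,\psi_0}\le C\|Pz\|^2_{0,\psi_0}
+Cs^3\int_{\omega\times S}z^2e^{2s\psi_0+2\rho}.
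$$
\end{lem}

\begin{proof}
Take a ball $\omega_0\Subset\omega$. By \cite[Lemma 1.1]{FI} there exists
$\eta\in C^2(\ov\Om)$ such that $\eta>0$ in $\Om$, $\eta=0$ on $\pa\Om$ and
$\nabla\eta\ne0$ on $K:=\ov\Om\setminus\omega_0$. We apply Lemma \ref{L2} to
$\eta$ and $-\eta$ with the same $\la$, and denote the two functions $w$ by
$w_+$ and $w_-$. On $\pa\Om$ the change $\eta\mapsto-\eta$ preserves
$\psi,V,m$ and reverses the sign of $p$. Hence
$\mathcal B(\eta)+\mathcal B(-\eta)=0$.

Let $\zeta\in C_0^\infty(\omega)$ equal $1$ on $\omega_0$. Multiplying
$P_1w_\pm$ by $s\zeta^2w_\pm$ and integrating by parts, we find
$$
s\int_{\omega_0\times I}|\nabla w_\pm|^2
\le s^{-1}\|P_1w_\pm\|^2+Cs^3\int_{\omega\times I}w_\pm^2.
$$
We set $\psi_0:=e^{\la\eta}\ge e^{-\la\eta}$ and add the two inequalities of
Lemma \ref{L2}. For large $s$ and some $C_1>0$ we obtain
$$
\int_{Q_I}(cs^3+\rho'')(w_+^2+w_-^2)
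\le4\|Pz\|^2_{0,\psi_0}+C_1s^3\int_{\omega\times I}(w_+^2+w_-^2).
$$
So far we have used only $|\rho'|\le cs^2$. Take $c_1:=c/2$. By \eqref{rho},
the part of the last integral over $\omega\times(I\setminus S)$ is absorbed by
the term with $\rho''$. Thus
$$
\frac c2s^3\|w_+\|^2\le4\|Pz\|^2_{0,\psi_0}+2C_1s^3\int_{\omega\times S}w_+^2,
$$
and Lemma \ref{L1} completes the proof.
\end{proof}

In Case (I) we may assume $\omega\Subset\Om$, and we set $\Psi:=\psi_0$.

In Case (B) we need a second weight. Fix $x_0\in\Gamma$, write $B_r$ for the
ball with center $x_0$ and radius $r$, and put
$\eta_1:=-\delta-|x-x_0|^2$. Since $\nabla\eta_1(x_0)=\nu(x_0)$, we can choose
$r>0$ such that $K:=\ov\Om\cap\ov{B_{4r}}$ satisfies
\begin{equation}\label{transv}
K\cap\pa\Om\subset\Gamma,\qquad
-a\nabla\eta_1\cdot\nabla\delta\ge\frac1{2M}\quad\mbox{on }K\times[0,T].
\end{equation}
We fix $\la$ as in Lemma \ref{L2} for $\eta_1$ and $K$. We take a ball
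$\omega\Subset\Om\cap\{\eta_1>-r^2\}$ and the function $\psi_0$ of Lemma
\ref{L3} for this ball. For a sufficiently large fixed $\Lambda\ge1$, the
function $\psi_1:=\Lambda(e^{\la\eta_1}-e^{-2\la r^2})$ satisfies
\begin{equation}\label{order}
\psi_1\ge\psi_0+1\quad\mbox{in }\omega,\qquad
\psi_1\le0\le\psi_0-1\quad\mbox{in }\Om\setminus B_{2r}.
\end{equation}
We set $\Psi:=\max\{\psi_0,\psi_1\}$. In both cases $\Psi$ is positive and
Lipschitz continuous.

\begin{lem}\label{L4}
After decreasing $c_1$, we have
$$
s^{-1}\|z\|^2_{2,\psi_1}+\|z\|^2_{2,\psi_1-\Lambda\delta}
\le C\|Pz\|^2_{0,\psi_1}+Cs^3\int_{\Sigma_I}z^2e^{2s\psi_1+2\rho},
$$
provided that $s$ is large, $\rho$ satisfies \eqref{rho} and $z$ vanishes
outside $K\times I$.
\end{lem}

Note that the second term on the left-hand side has no factor $s^{-1}$.

\begin{proof}
We first use $\psi=e^{\la\eta_1}$. By \eqref{transv} we have $p>0$ on
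$(K\cap\pa\Om)\times I$, and so
$\mathcal B(\eta_1)\ge-Cs^3\int_{\Sigma_I}w^2$. For small $c_1$, Lemma
\ref{L2} gives
$$
\|P_2w\|^2+s^3\|w\|^2\le C\|Pz\|^2_{0,\psi}+Cs^3\int_{\Sigma_I}w^2.
$$
Next, integration by parts yields
$$
s^2\int_{Q_I}(P_2w)e^{-2s\delta}w
=s^3\int_{Q_I}(\dv X-m-2sX\cdot\nabla\delta)e^{-2s\delta}w^2
-s^3\int_{\Sigma_I}pw^2.
$$
By \eqref{transv}, $-X\cdot\nabla\delta$ has a positive lower bound on $K$.
Hence for large $s$,
$$
s^4\|e^{-s\delta}w\|^2\le C\|P_2w\|^2+Cs^3\int_{\Sigma_I}w^2.
$$
Applying Lemma \ref{L1} with $\psi$ and with $\psi-\delta$, we reach
$$
s^{-1}\|z\|^2_{2,\psi}+\|z\|^2_{2,\psi-\delta}
\le C\|Pz\|^2_{0,\psi}+Cs^3\int_{\Sigma_I}z^2e^{2s\psi+2\rho}.
$$
We have used only the first two conditions in \eqref{rho}, and they persist
when $s$ is increased. It remains to replace $s$ by $\Lambda s$ and to
multiply by $\exp(-2s\Lambda e^{-2\la r^2})$.
\end{proof}

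Non-zero boundary values are removed by a weighted form of the classical
lifting by averages.

\begin{lem}\label{L5}
For large $s$ there exists a linear map $\LL:\HH^1(I)\to\HH(I)$ such that
$\LL R=0$ and $\pa_a\LL R=R$ on $\Sigma_I$, and
$$
\|\LL R\|_{2,\psi}\le C(\psi)\|R\|_{1,\psi}
$$
for each Lipschitz function $\psi$. Moreover $\LL R(x,t)=0$ if
$\delta(x)\ge1/s$, or if $R(\cdot,t)$ vanishes within distance $1/s$ of $x$.
\end{lem}

\begin{proof}
Let $\varphi\in C_0^\infty(\{|\xi|<1/2\})$ have integral $1$, and let
$\chi_0\in C_0^\infty(-1,1)$ equal $1$ near $0$. Near $\pa\Om$ put
$\widetilde R:=R/(a\nabla\delta\cdot\nabla\delta)$ and
$$
Y(x,t):=\int\varphi(\xi)\widetilde R(x+\delta(x)\xi,t)d\xi,\qquad
\LL R:=-\delta\,\chi_0(s\delta)\,Y.
$$
By density we may assume that $R$ is smooth. We compute $\nabla Y$ by
differentiating $\widetilde R$. To compute $\nabla^2Y$, we then take
$x+\delta(x)\xi$ as the variable of integration and differentiate the kernel.
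This shows that
$$
|\nabla Y|+\delta|\nabla^2Y|
\le C\int_{|\xi|<1/2}|\nabla\widetilde R|(x+\delta(x)\xi,t)d\xi,
$$
and consequently
$$
[\LL R]_2(x,t)\le C\int_{|\xi|<1/2}[R]_1(x+\delta(x)\xi,t)d\xi
\qquad\mbox{if }\delta(x)<1/s.
$$
On this layer the map $x\mapsto x+\delta(x)\xi$ is injective, has Jacobian at
least $1/2$, and changes $s\psi$ by a bounded amount. The norm estimate follows
by Minkowski's inequality. On $\Sigma_I$ we have $\LL R=0$ and
$\nabla\LL R=\widetilde R\nu$, so that $\pa_a\LL R=R$. The last assertion is
clear from the definition.
\end{proof}

For a probability measure $\mu_J$ on an interval $J$, we write
$\langle z\rangle_J:=\int_Jz(\cdot,t)d\mu_J(t)$.

\begin{lem}\label{L6}
If $J$ has length $\ell$ and $Z\in H^{2,1}(Q_J)$, then
$$
\int_{Q_J}|Z-\langle Z\rangle_J|^2\le\ell^2\|Z\|^2_{H^{2,1}(Q_J)},\qquad
\int_{\Sigma_J}|Z-\langle Z\rangle_J|^2\le C\ell^{3/2}\|Z\|^2_{H^{2,1}(Q_J)},
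$$
where $C$ depends only on $\Om$.
\end{lem}

\begin{proof}
For $t,t'\in J$ we have
$\|Z(t)-Z(t')\|_{L^2(\Om)}\le\ell^{1/2}\|\pa_tZ\|_{L^2(Q_J)}$, which gives the
first inequality. Subtract from $Z$ its mean in $t$, and apply an extension
operator from $\Om$ to $\R^d$ which is bounded in $L^2$ and in $H^2$. Call the
result $Y$. With norms in $L^2(\R^d\times J)$, we have
$\|Y\|\le\ell\|\pa_tY\|$ and
$$
\sup_J\|Y\|^2_{H^1(\R^d)}
\le\bigl(\ell^{-1}\|Y\|+2\|\pa_tY\|\bigr)\|(1-\Delta)Y\|
\le C\|Z\|^2_{H^{2,1}(Q_J)}.
$$
By the trace inequality
$\|y\|^2_{L^2(\pa\Om)}\le C\|y\|_{L^2(\Om)}\|y\|_{H^1(\Om)}$, we obtain
$$
\|Z(t)-Z(t')\|^2_{L^2(\pa\Om)}\le C\ell^{1/2}\|Z\|^2_{H^{2,1}(Q_J)}.
$$
We average in $t'$ with respect to $\mu_J$ and integrate in $t$.
\end{proof}

Henceforth we write $\|\cdot\|_k:=\|\cdot\|_{k,\Psi}$. For a constant
$\kappa_0\in(0,1]$ we consider the following situation.

\smallskip\noindent
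{\bf (S)} {\it $\mathcal J$ is a finite family of disjoint open intervals
$J\subset I$ of length at most $\kappa_0s^{-2}$, each with an arbitrary
probability measure $\mu_J$. Their union is $S$, and $\rho$ satisfies
\eqref{rho}. In Case (B), $|I\setminus S|=0$.}

\smallskip\noindent
We set
$O(z):=e^{\sup\rho}\max_{J\in\mathcal J}\|\langle z\rangle_J\|_{L^2(\OO)}$.

\begin{prop}\label{P1}
There exist $\kappa_0$ and $C$ such that, under {\rm (S)} and for large $s$,
\begin{equation}\label{scalar}
s^{-1}\|z\|_2^2\le C\|Pz\|_0^2+C\|R\|_1^2+e^{Cs}O(z)^2
\end{equation}
for all $z\in\HH(I)$ and $R\in\HH^1(I)$ with $\pa_az=R$ on $\Sigma_I$.
\end{prop}

\begin{proof}
For large $s$ we have $\LL R=0$ in $\omega\times I$. Lemma \ref{L3} for
$z-\LL R$ and Lemma \ref{L5} give, in both cases,
\begin{equation}\label{glob}
s^{-1}\|z\|^2_{2,\psi_0}\le C\|Pz\|_0^2+C\|R\|_1^2
+Cs^3\int_{\omega\times S}z^2e^{2s\psi_0+2\rho}.
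\end{equation}
We note that $\rho$ varies by at most $1$ on each $J\in\mathcal J$.

{\it Case (I).} By Lemma \ref{L6} for $Z=e^{s\psi_0}z$, the last term of
\eqref{glob} is at most $C\kappa_0^2s^{-1}\|z\|_2^2+e^{Cs}O(z)^2$. For small
$\kappa_0$ we obtain \eqref{scalar}.

{\it Case (B).} By \eqref{order}, the last term of \eqref{glob} is at most
$Ce^{-2s}\|z\|_2^2$. Take $\zeta\in C_0^\infty(B_{3r})$ equal to $1$ on
$B_{2r}$, and put
$$
R_1:=\zeta R-z\,a\nabla\zeta\cdot\nabla\delta,\qquad z_1:=\zeta z-\LL R_1.
$$
Then $z_1$ vanishes outside $K\times I$, and on $\Sigma_I$ we have
$\pa_az_1=0$ and $z_1=\zeta z$. Since $\psi_1\le\Psi-1$ on the support of
$\nabla\zeta$, Lemma \ref{L5} yields
$$
\|Pz_1\|^2_{0,\psi_1}+\|\LL R_1\|^2_{2,\psi_1}
\le C\|Pz\|_0^2+C\|R\|_1^2+Ce^{-2s}\|z\|_2^2.
$$
Lemma \ref{L6} for $Z=e^{s(\psi_1-\Lambda\delta)}z_1$ gives
$$
s^3\int_{\Sigma_I}z_1^2e^{2s\psi_1+2\rho}
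\le C\kappa_0^{3/2}\|z_1\|^2_{2,\psi_1-\Lambda\delta}+e^{Cs}O(z)^2.
$$
For small $\kappa_0$, the first term on the right is absorbed by the left-hand
side of Lemma \ref{L4}. Hence
$$
s^{-1}\|\zeta z\|^2_{2,\psi_1}
\le C\|Pz\|_0^2+C\|R\|_1^2+Ce^{-2s}\|z\|_2^2+e^{Cs}O(z)^2.
$$
We add this to \eqref{glob}. By \eqref{order} we have
$\|z\|_2^2\le\|z\|^2_{2,\psi_0}+\|\zeta z\|^2_{2,\psi_1}$, so that
\eqref{scalar} follows for large $s$.
\end{proof}

We fix this $\kappa_0$. As in \cite{ILY1}, the second-order coupling is handled
by giving the two components different powers of $s$.

\begin{thm}[Carleman estimate with sampled data]\label{T3}
Assume {\rm (S)}. Let $u,v\in\HH(I)$ satisfy \eqref{sys} and \eqref{bc} for
$t\in I$, where $h_1,h_2$ are the traces of $R_1,R_2\in\HH^1(I)$. Then for
large $s$,
$$
s^{-1}\|(su,v)\|_2^2\le C\|(sF,G)\|_0^2+C\|(sR_1,R_2)\|_1^2
+e^{Cs}\left(O(u)^2+O(v)^2\right).
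$$
\end{thm}

\begin{proof}
We apply Proposition \ref{P1} to $su$ with $\sigma=1$, $a=(a_{ij})$ and
$R=sp_1u+sR_1$. We apply it to $v$ with $\sigma=-1$, $a=(b_{ij})$ and
$R=p_2v+R_2$. By \eqref{sys},
$$
|P(su)|+|Pv|+[sp_1u]_1+[p_2v]_1\le s|F|+|G|+Cs^{-1}([su]_2+[v]_2).
$$
The resulting term $Cs^{-2}\|(su,v)\|_2^2$ is absorbed for large $s$.
\end{proof}

Next we construct $\rho$. Put
$$
L:=\frac{16(\max\Psi+4)}{c_1},\qquad c_2:=\frac{c_1}{2L}.
$$
By the {\it window} with center $t_0$ and parameter $s$ we mean
$I:=(t_0-L/s,t_0+L/s)\subset(0,T)$. Its {\it core} is
$I':=(t_0-1/s,t_0+1/s)$. We divide $I$ into $2\lceil Ls/\kappa_0\rceil$ open
{\it cells} of equal length $\ell$, so that
$\kappa_0/(2s^2)\le\ell\le\kappa_0/s^2$.

A cell is called {\it observed} if its first third and its last third both have
$\mu$-measure at least $e^{-s}$. Let $\mathcal J$ be the family of observed
cells and $S$ their union. We call the window {\it good} if all cells are
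observed in Case (B), and if $(C_1+1)|I\setminus S|\le c_2/s$ in Case (I).

For a good window we define $\rho$ by
\begin{equation}\label{defrho}
\begin{gathered}
\rho(t):=-\frac{c_2}2s^3(t-t_0)^2+\rho_1(t),\\
\rho_1''=(C_1+1)s^3\,1_{I\setminus S},\qquad\rho_1(t_0)=\rho_1'(t_0)=0.
\end{gathered}
\end{equation}
Then $|\rho_1'|\le c_2s^2$ and $0\le\rho_1\le c_2Ls\le s/2$. Hence \eqref{rho}
holds. We choose $\chi\in C_0^\infty(I)$ such that $0\le\chi\le1$, $\chi=1$ for
$|t-t_0|\le L/(2s)$, $|\chi'|\le Cs$ and $|\chi''|\le Cs^2$. By the choice of
$L$,
\begin{equation}\label{levels}
\rho\le\frac s2\ \mbox{ in }I,\qquad\rho\ge-\frac s2\ \mbox{ in }I',\qquad
s\Psi+\rho\le-3s\ \mbox{ in }\Om\times\operatorname{supp}\chi'.
\end{equation}
Put $\DD:=\|(F,G)\|_{L^2(Q)}+D(u,v)$.

\begin{lem}\label{L7}
There exists $C_2>0$ such that
$$
\|(u,v)\|_{H^{2,1}(Q_{I'})}\le e^{C_2s}\DD+e^{-2s}\|(u,v)\|_{L^2(Q_I)}
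$$
for every good window with large $s$, and all $u,v\in H^{2,1}(Q)$ satisfying
\eqref{sys} and \eqref{bc} with $h_1=h_2=0$.
\end{lem}

\begin{proof}
We apply Theorem \ref{T3} to $(\chi u,\chi v)$, whose sources are
$\chi F+\chi'u$ and $\chi G+\chi'v$. We take $\mu_J:=\mu|_J/\mu(J)$, so that
$\|\langle(\chi u,\chi v)\rangle_J\|^2_{L^2(\OO)}\le e^sD(u,v)^2$. By
\eqref{levels},
$$
s^{-1}e^{-s}\|(u,v)\|^2_{H^{2,1}(Q_{I'})}
\le e^{Cs}\DD^2+Cs^4e^{-6s}\|(u,v)\|^2_{L^2(Q_I)}.
$$
This proves the lemma.
\end{proof}

The last lemma carries the estimate across intervals without data. Related
weights depending only on $t$ are used for mean field games in \cite{KLL1},
\cite{LY}.

\begin{lem}\label{L8}
If $u,v\in\HH((0,T))$ satisfy \eqref{sys} and \eqref{bc} with $h_1=h_2=0$, then
$$
\|(u,v)\|_{H^{2,1}(Q)}\le C\|(F,G)\|_{L^2(Q)}.
$$
\end{lem}

\begin{proof}
In this proof $I=(0,T)$ and $\rho:=e^{\la t}$ with a new large parameter $\la$.
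Thus $\rho'\ge\la$ and $\rho''=\la\rho'$. The constants $C$ are independent of
$\la$.

Let $z=u$ and $\sigma=1$, or $z=v$ and $\sigma=-1$. Put $w:=e^\rho z$ and
$P_0w:=\dv(a\nabla w)-\sigma\rho'w$. Then $e^\rho Pz=\sigma\pa_tw+P_0w$, and
\eqref{dt} gives
$$
\|\pa_tw\|^2+\|P_0w\|^2+\la\int_Q\rho'w^2
\le\|e^\rho Pz\|^2+C\|w\|^2_{L^2(I;H^1)}.
$$
By Green's formula and the trace inequality, for almost every $t$,
\begin{equation}\label{green}
-\int_\Om(P_0w)w\,dx\ge\frac1{2M}\|w\|^2_{H^1(\Om)}
+(\sigma\rho'-C)\|w\|^2_{L^2(\Om)}.
\end{equation}
Hence $\la\|w\|^2_{L^2(I;H^1)}\le C\|P_0w\|^2+C\la\int_Q\rho'w^2$, and for
large $\la$,
\begin{equation}\label{time}
\|\pa_tw\|^2+\|P_0w\|^2+\la\|w\|^2_{L^2(I;H^1)}\le C\|e^\rho Pz\|^2.
\end{equation}
If $\sigma=1$, then \eqref{green} also gives
$\rho'\|w\|_{L^2(\Om)}\le2\|P_0w\|_{L^2(\Om)}$. With \eqref{ell} and
\eqref{time}, this shows that $\|e^\rho u\|_{L^2(I;H^2)}\le C\|e^\rho Pu\|$.

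Put $Y:=\|e^\rho(u,v)\|^2_{L^2(I;H^1)}$. By \eqref{sys},
\begin{align*}
\|e^\rho Pu\|^2&\le C\|e^\rho F\|^2+CY,\\
\|e^\rho Pv\|^2&\le C\|e^\rho G\|^2+C\|e^\rho u\|^2_{L^2(I;H^2)}+CY
\le C\|e^\rho(F,G)\|^2+CY.
\end{align*}
Thus \eqref{time} gives $\la Y\le C\|e^\rho(F,G)\|^2+CY$. We fix $\la$ so large
that $CY$ is absorbed. Now $\rho$ and $\rho'$ are bounded, and \eqref{time} and
\eqref{ell} bound the remaining derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
{\it First Step: reduction to $h_1=h_2=0$.}
By the trace theorem for $H^{2,1}(Q)$ (\cite[Chapter 4, Section 2]{LM}), for
each $h$ with $\|h\|_*<\infty$ there exists $y\in H^{2,1}(Q)$ such that $y=0$
and $\pa_\nu y=h$ on $\Sigma$, and $\|y\|_{H^{2,1}(Q)}\le C\|h\|_*$. We take
$h=h_1/\sum a_{ij}\nu_i\nu_j$ and $h=h_2/\sum b_{ij}\nu_i\nu_j$, and subtract
the resulting functions from $u$ and $v$. This makes \eqref{bc} homogeneous and
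changes $\DD$ by at most $C(\|h_1\|_*+\|h_2\|_*)$.

{\it Second Step: good windows near an admissible point.}
We set
$$
\theta:=\frac{C_2+3}{C_2+2},\qquad\Theta:=\frac{2L\theta}{\theta-1},\qquad
\kappa:=\frac{\kappa_0}{12\Theta^2}.
$$
Let $t_*$ be right-admissible and let $s$ be large, depending now also on $\mu$
and $t_*$.

In Case (B), consider a third of a cell contained in $(t_*,t_*+\Theta/s)$. Its
midpoint is $t_*+\xi$ with $\kappa_0/(12s^2)\le\xi\le\Theta/s$. Its right half
has length at least $\kappa_0/(12s^2)\ge\kappa\xi^2$. By \eqref{dense}, its
$\mu$-measure is at least $(\kappa_0/(12s^2))^N\ge e^{-s}$. Therefore
\begin{equation}\label{cellB}
\mbox{every cell contained in $(t_*,t_*+\Theta/s)$ is observed.}
\end{equation}
In Case (I), we have $e^{-s}\le\ell/6$, and so
\begin{equation}\label{cellI}
|J\setminus E|\ge|J|/6\quad\mbox{for every cell $J$ which is not observed.}
\end{equation}
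If $I\subset(t_*,t_*+\Theta/s)$, this gives
$|I\setminus S|\le6|(t_*,t_*+\Theta/s)\setminus E|=o(1/s)$.

Thus in both cases every window with large parameter $s$ contained in
$(t_*,t_*+\Theta/s)$ is good. The same holds to the left of a left-admissible
point.

{\it Third Step: telescoping.}
Put $\xi_j:=\xi_0\theta^{-j}$ and $s_j:=\Theta/\xi_j$ for $j\ge0$. Then
$\xi_j-\xi_{j+1}=2L/s_j$. If $\xi_0$ is small, the second step shows that
$$
(t_-+\xi_{j+1},\,t_-+\xi_j)\qquad\mbox{and}\qquad(t_+-\xi_j,\,t_+-\xi_{j+1})
$$
are good windows with parameter $s_j$ for all $j$. Let $N_j$ be the norm of
$(u,v)$ in $H^{2,1}(\Om\times(t_-+\xi_j,t_+-\xi_j))$.

Take $\chi_j\in C_0^\infty(0,T)$ which rises from $0$ to $1$ in the core of the
first window, returns to $0$ in the core of the second, and satisfies
$|\chi_j'|\le Cs_j$. We apply Lemma \ref{L8} to $(\chi_ju,\chi_jv)$, and then
Lemma \ref{L7} to both windows. For small $\xi_0$ we obtain
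$$
N_j\le C\DD+Cs_j\left(e^{C_2s_j}\DD+e^{-2s_j}N_{j+1}\right)
\le e^{(C_2+1)s_j}\DD+e^{-s_j}N_{j+1}.
$$
Since $(C_2+3)s_j=(C_2+2)s_{j+1}$, this means
$$
e^{-(C_2+2)s_j}N_j\le e^{-s_j}\DD+e^{-(C_2+2)s_{j+1}}N_{j+1}.
$$
The sequence $N_j$ is bounded because $u,v\in H^{2,1}(Q)$. Summation from $j$
to infinity gives $N_j\le Ce^{(C_2+2)\Theta/\xi_j}\DD$.

Finally, given $\ep$, we take the least $j$ with $\xi_j\le\ep$. Then $j=0$ or
$\xi_j>\ep/\theta$, and the theorem follows.
\end{proof}

\section{Proof of Theorem 2}

We set
$$
\Phi:=\int_\Om(s^2f^2+g^2)e^{2s\Psi}dx,\qquad
\mathcal E:=e^{Cs}D(u,v)^2+s^6e^{-6s}\|(f,g)\|^2_{L^2(\Om)}.
$$
In this section the constants may depend on all the data of Theorem \ref{T2},
but not on $s,u,v,f,g$. In the first three steps we fix $k\in\{1,2\}$, and $I$
is the window with center $t_k$ and large parameter $s$.

\smallskip
{\it First Step: the weight near $t_k$.}
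We claim that $I$ is good and that the function \eqref{defrho} satisfies
\begin{equation}\label{gauss}
\rho(t)\le-\frac{c_2}4s^3(t-t_k)^2,\qquad\mbox{and hence}\qquad
\int_Ie^{2\rho}dt\le Cs^{-3/2}.
\end{equation}
Note that $t_k$ is an end point of two cells. In Case (B), all cells are
observed by \eqref{cellB}, its reflection and $L\le\Theta$. Thus $\rho_1=0$.

In Case (I), let $I_t$ be the interval between $t_k$ and $t$, and put
$\ep_s:=\sup_{t\in\ov I,\,t\ne t_k}|I_t\setminus E|/|I_t|$. Then $\ep_s\to0$ as
$s\to\infty$. By \eqref{cellI}, the two cells adjacent to $t_k$ are observed
once $\ep_s<1/6$. If $|I_t|\ge\ell$, the cells meeting $I_t$ fill an interval
$I_{t'}$ of length at most $2|I_t|$. Hence $|I_t\setminus S|\le12\ep_s|I_t|$
for all $t\in\ov I$. It follows that $|I\setminus S|=o(1/s)$ and
$\rho_1(t)\le6(C_1+1)\ep_ss^3(t-t_k)^2$, which proves the claim.

\smallskip
{\it Second Step: Carleman estimates for the state and its time derivative.}
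The pair $(\widehat u,\widehat v):=(\chi u,\chi v)$ solves \eqref{sys} with the
sources
$$
\widehat F:=\chi q_1f+\chi'u,\qquad\widehat G:=\chi q_2g+\chi'v.
$$
For large $s$, the window $I$ lies in a fixed compact subinterval of
$(t_-,t_+)$. Therefore Theorem \ref{T1} gives
$$
\|(u,v)\|_{H^{2,1}(Q_I)}\le C\|(f,g)\|_{L^2(\Om)}+CD(u,v).
$$
We use this and \eqref{levels} for the terms containing derivatives of $\chi$,
and \eqref{gauss} for the others. We obtain
\begin{equation}\label{sources}
\|(s\widehat F,\widehat G)\|_0^2+\|(s\pa_t\widehat F,\pa_t\widehat G)\|_0^2
\le C(s^{-3/2}\Phi+\mathcal E).
\end{equation}
Theorem \ref{T3}, with $\mu_J$ as in Lemma \ref{L7}, yields
\begin{equation}\label{first}
\|(s\widehat u,\widehat v)\|_2^2\le Cs(s^{-3/2}\Phi+\mathcal E).
\end{equation}

Now put $y:=\pa_t\widehat u$ and $z:=\pa_t\widehat v$. These functions belong
to $\HH(I)$ and solve \eqref{sys} with the sources
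$$
F_1:=\pa_t\widehat F+(\pa_tc_0)\widehat v-(\pa_tA)\widehat u,\qquad
G_1:=\pa_t\widehat G+(\pa_tA_0)\widehat u+(\pa_tB)\widehat v.
$$
They satisfy \eqref{bc} with the traces of
\begin{align*}
R_1&:=(\pa_tp_1)\widehat u+\sum_{i,j}(\pa_ta_{ij})(\pa_i\delta)\pa_j\widehat u,\\
R_2&:=(\pa_tp_2)\widehat v+\sum_{i,j}(\pa_tb_{ij})(\pa_i\delta)\pa_j\widehat v.
\end{align*}
We have $[R_1]_1\le C[\widehat u]_2+Cs^{-2}[y]_2$, and similarly for $R_2$.
By \eqref{sources} and \eqref{first},
$$
\|(sF_1,G_1)\|_0^2+\|(sR_1,R_2)\|_1^2
\le Cs(s^{-3/2}\Phi+\mathcal E)+Cs^{-4}\|(sy,z)\|_2^2.
$$

We now choose the measures $\mu_J$ so that no derivatives of the data appear.
In an observed cell $J$ there are a point $t'$ in the first third and a point
$t''$ in the last third at which $\|(u,v)\|^2_{L^2(\OO)}\le e^sD(u,v)^2$. Let
$\mu_J$ be the normalized Lebesgue measure on $(t',t'')$. Then
$$
\langle y\rangle_J=\frac{\widehat u(\cdot,t'')-\widehat u(\cdot,t')}{t''-t'},
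\qquad t''-t'\ge\frac{\kappa_0}{6s^2},
$$
and likewise for $z$. Hence $O(y)+O(z)\le e^{Cs}D(u,v)$. For large $s$, Theorem
\ref{T3} gives
\begin{equation}\label{second}
\|(sy,z)\|_2^2\le Cs^2(s^{-3/2}\Phi+\mathcal E).
\end{equation}

\smallskip
{\it Third Step: estimates at the time $t_k$.}
Let $H\in H^1(I;L^2(\Om))$ vanish near the ends of $I$. We integrate
$\pa_t(H^2e^{2s\Psi+2\rho})$ up to $t_k$. Since $\rho(t_k)=0$ and
$|\rho'|\le s^2$, we get
$$
\int_\Om H(x,t_k)^2e^{2s\Psi}dx\le3s^2\|H\|_0^2+s^{-2}\|\pa_tH\|_0^2.
$$
We take $H=sy$, $z$, $s\widehat v$ and $\pa_x^\gamma\widehat u$ with
$|\gamma|\le2$. In each case the right-hand side is at most
$C\|(s\widehat u,\widehat v)\|_2^2+Cs^{-2}\|(sy,z)\|_2^2$. Since $\chi=1$ near
$t_k$, \eqref{first} and \eqref{second} imply
\begin{multline}\label{trace}
\int_\Om\Bigl(s^2|\pa_tu|^2+|\pa_tv|^2+s^2v^2
+\sum_{|\gamma|\le2}|\pa_x^\gamma u|^2\Bigr)(x,t_k)\,e^{2s\Psi}dx\\
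\le Cs^{-1/2}\Phi+Cs\mathcal E.
\end{multline}

\smallskip
{\it Fourth Step: recovery of $f$ and $g$.}
All terms in \eqref{sys} are continuous in $t$ with values in $L^2(\Om)$. The
first equation at $t_1$ and the second at $t_2$ give
\begin{align*}
|f|&\le C\Bigl(|\pa_tu|+|v|+\sum_{|\gamma|\le2}|\pa_x^\gamma u|\Bigr)(\cdot,t_1),\\
|g|&\le C\Bigl(|\pa_tv|+\sum_{|\gamma|\le2}
\bigl(|\pa_x^\gamma u|+|\pa_x^\gamma v|\bigr)\Bigr)(\cdot,t_2).
\end{align*}
The weight $\Psi$ is the same for $k=1$ and $k=2$. Using \eqref{trace} for both
values, we obtain
$$
\Phi\le Cs^{-1/2}\Phi+Cs\mathcal E
+e^{Cs}\left(\|u(\cdot,t_1)\|^2_{H^2(\Om)}+\|v(\cdot,t_2)\|^2_{H^2(\Om)}\right).
$$
Since $\|(f,g)\|^2_{L^2(\Om)}\le\Phi$, we have
$s\mathcal E\le e^{Cs}D(u,v)^2+s^7e^{-6s}\Phi$. We fix $s$ so large that the
terms with $\Phi$ on the right-hand side are absorbed. This proves Theorem
\ref{T2}. \qed

\section{Determination of the state of the nonlinear system}

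In \eqref{mfg}, let $\alpha\in C^1(\ov Q)\cap L^\infty(0,T;W^{2,\infty}(\Om))$
be positive on $\ov Q$, and let $k\in L^\infty(0,T;W^{1,\infty}(\Om))$ and
$c\in L^\infty(Q)$. The next result strengthens Theorem 4 of \cite{ILY1}, and
we use the same reduction to the linear case.

\begin{thm}\label{T4}
For $j=1,2$, let $u_j,v_j\in H^{2,1}(Q)$ solve \eqref{mfg} with sources
$F_j,G_j$, with $\pa_\nu u_j=\pa_\nu v_j=0$ on $\Sigma$ and
$$
\|u_j\|_{L^\infty(0,T;W^{2,\infty}(\Om))}
+\|v_j\|_{L^\infty(0,T;W^{1,\infty}(\Om))}\le M_1.
$$
Then Theorem \ref{T1} and Corollary \ref{C1} hold for $u=u_1-u_2$,
$v=v_1-v_2$, $F=F_1-F_2$, $G=G_1-G_2$ and $h_1=h_2=0$, with $M$ depending only
on $M_1,\alpha,k,c$.
\end{thm}

\begin{proof}
The differences satisfy
\begin{gather*}
\pa_tu+\alpha\Delta u-\tfrac12k\nabla(u_1+u_2)\cdot\nabla u=-cv+F,\\
\pa_tv-\Delta(\alpha v)-\dv(kv\nabla u_1)=\dv(kv_2\nabla u)+G.
\end{gather*}
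This is of the form \eqref{sys} with $a_{ij}=b_{ij}=\alpha\delta_{ij}$, and all
the other coefficients are bounded in terms of $M_1,\alpha,k,c$. Moreover
\eqref{bc} holds with $p_1=p_2=0$.
\end{proof}

We note that the observation sets in Corollary \ref{C1} do not depend on $M_1$.

\section{Counterexamples for the sampling rate and for the initial time}

In this section $d=1$, $A=B=\pa_x^2$, $A_0=0$, $c_0=p_1=p_2=0$ and $u=0$. Thus
$v$ solves the heat equation, and we impose the zero Neumann condition.

\begin{prop}\label{P2}
Let $\Om=(0,\pi)$, $\Gamma=\{0\}$, $\beta>1$ and $0<\ep<T/2$. There is no
constant $C$ such that
\begin{equation}\label{false}
\|v\|_{L^2(\Om\times(\ep,T-\ep))}\le C\sup_{t\in\mathcal T_\beta}|v(0,t)|
\end{equation}
for all $v\in H^{2,1}(Q)$ with $\pa_tv=\pa_x^2v$ in $Q$ and $\pa_xv=0$ on
$\Sigma$.
\end{prop}

\begin{proof}
Consider the solutions whose initial value $v_0\in L^2(\Om)$ vanishes outside
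$(1,2)$. They satisfy
$$
v(0,t)=\frac1{\sqrt{\pi t}}\int_1^2v_0(x)\sum_{j\in\mathbb Z}
e^{-(x+2\pi j)^2/(4t)}dx,
$$
and this function extends continuously to $t=0$. If \eqref{false} were true, it
would hold for these solutions too, as we see by applying it to
$v(x,t+\tau)$ and letting $\tau\downarrow0$.

Put $\la_n:=n^\beta/4$ and $y:=x^2-1\in(0,3)$. The condition
$v(0,n^{-\beta})=0$ says that $v_0(x)/x$, as a function of $y$, is orthogonal
in $L^2(0,3)$ to $e^{-\la_ny}+r_n(y)$. Here $r_n$ collects the terms with
$j\ne0$ and satisfies $|r_n|\le Ce^{-\la_n}$.

We use the following fact (\cite[Theorem 1.2]{ABGT}). If a sequence of positive
numbers $\la$ increases with gaps bounded from below and $\sum1/\la<\infty$,
then the functions $e^{-\la y}$ have a biorthogonal family $\phi_\la$ in
$L^2(0,3)$ with $\|\phi_\la\|_{L^2(0,3)}\le Ce^{\la/2}$. Since $\beta>1$, this
applies to $\la_n$ with $n=\frac12,1,\frac32,\dots$. The functions
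$\phi_{\la_n}$ with $n\notin\N$ show that the space $Y$ orthogonal to all
$e^{-\la_ny}$, $n\in\N$, has infinite dimension.

The operator $\mathcal Kh:=\sum_{n\in\N}(h,\phi_{\la_n})r_n$ is compact on
$L^2(0,3)$, and $(1+\mathcal K)e^{-\la_ny}=e^{-\la_ny}+r_n$ for $n\in\N$. The
range of $1+\mathcal K^*$ has finite codimension, and so
$\{h;\ (1+\mathcal K^*)h\in Y\}$ has infinite dimension. Thus the initial
values with $v(0,n^{-\beta})=0$ for all $n\in\N$ form a space of infinite
dimension.

Given $m\in\N$, we can choose $v_0\ne0$ in this space subject to finitely many
further linear conditions. We require that $v(0,t)=0$ at the points
$T-n^{-\beta}$ in $(0,T-\ep/2)$, and that $v_0$ be orthogonal to $\cos jx$ for
$0\le j<m$. Then the cosine expansion gives
$$
\sup_{t\in\mathcal T_\beta}|v(0,t)|\le\sup_{t\ge T-\ep/2}|v(0,t)|
\le C\Bigl(\sum_{j\ge m}e^{-\ep j^2}\Bigr)^{1/2}\|v(\cdot,T-\ep)\|_{L^2(\Om)}.
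$$
The left-hand side of \eqref{false} is at least
$(T-2\ep)^{1/2}\|v(\cdot,T-\ep)\|_{L^2(\Om)}>0$. For large $m$ this is a
contradiction.
\end{proof}

One would like to use in Theorem \ref{T2} the natural data $v(\cdot,0)$ and
$u(\cdot,T)$. For one parabolic equation with time-independent coefficients and
a source $q(t)g(x)$, $q(0)\ne0$, Imanuvilov and Yamamoto
\cite[Theorem 3]{IY22} proved that the initial value and lateral Cauchy data
determine $g$. This is no longer true when $q$ depends also on $x$.

\begin{prop}\label{P3}
Let $\Om=(0,2)$. There exist $g\in C^\infty(\ov\Om)$, $g\not\equiv0$, and
$q,v\in C^\infty(\ov Q)$ with $q(\cdot,0)=1$, such that
$$
\pa_tv-\pa_x^2v=q(x,t)g(x)\ \mbox{ in }Q,\qquad v(\cdot,0)=0,\qquad
v=\pa_xv=0\ \mbox{ on }\Sigma.
$$
\end{prop}

Thus Theorem \ref{T2} fails for $t_2=0$ and, by reversing time, for $t_1=T$,
even with data on all of $\Sigma$.

\begin{proof}
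Let $g\in C^\infty[0,2]$ satisfy $g(2-x)=g(x)$ and $g(x)=e^{-1/x}\cos(x^{-2})$
for $0<x\le1/2$. For $h\in\{g,g^2\}$, let $v_h$ solve the Neumann problem for
the heat equation with initial value $h$. Since $h$ vanishes to infinite order
on $\pa\Om$, the function $v_h$ is smooth up to $t=0$. By the symmetry of $h$,
the Laplace transform of $v_h(0,\cdot)$ at the point $z^2$, $|\arg z|<\pi/4$,
equals
\begin{equation}\label{laplace}
\frac{e^z}{2z\sinh z}H_h(z),\qquad\mbox{where}\quad
H_h(z):=\int_0^2h(x)e^{-zx}dx.
\end{equation}

We estimate $H_h$ for large $|z|$ in this sector. For $b_1>0$ and real
$b_2\ne0$, consider
$$
\int_0^{1/2}\exp\left(-b_1/x+ib_2x^{-2}-zx\right)dx.
$$
We move the path to the ray $\arg x=-\frac\pi8\operatorname{sgn}b_2$, followed
by an arc of the circle $|x|=1/2$. The integrand is bounded by $1$ in the
enclosed sector. It is $O(e^{-c|z|})$ on the arc. On the ray its modulus is at
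most $\exp(-c|x|^{-2}-c|z||x|)\le\exp(-c|z|^{2/3})$. Hence the integral is
$O(e^{-c|z|^{2/3}})$.

The interval $(1/2,2)$ contributes $O(e^{-c|z|})$ to $H_h$, and
$g^2=\frac12e^{-2/x}(1+\cos(2x^{-2}))$ in $(0,1/2)$. Therefore
$$
H_g(z)=O(e^{-c|z|^{2/3}}),\qquad
H_{g^2}(z)=\frac12\int_0^\infty e^{-2/x-zx}dx+O(e^{-c|z|^{2/3}}).
$$
The main term of $H_{g^2}$ equals $\sqrt{2/z}\,K_1(2\sqrt{2z})$, where the
modified Bessel function satisfies $K_1(w)\sim\sqrt{\pi/(2w)}\,e^{-w}$ as
$|w|\to\infty$, $|\arg w|\le\pi/8$. Hence $|H_{g^2}(z)|\ge e^{-C|z|^{1/2}}$ for
large $|z|$.

It follows that
$$
\zeta\mapsto-\frac{H_g(\sqrt\zeta)}{\zeta H_{g^2}(\sqrt\zeta)}
$$
is holomorphic and $O(e^{-c|\zeta|^{1/3}})$ in some right half-plane, and is
real for real $\zeta$. So it is the Laplace transform of a real function
$r\in C^\infty(\R)$ which vanishes for $t\le0$ and grows at most exponentially.
We set $q(x,t):=1+r(t)g(x)$ and
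$$
v(x,t):=\int_0^t\left(v_g(x,t-\tau)+r(\tau)v_{g^2}(x,t-\tau)\right)d\tau.
$$
Then $\pa_tv-\pa_x^2v=qg$, with zero initial and Neumann data. By
\eqref{laplace} and the choice of $r$, the Laplace transform of $v(0,\cdot)$
vanishes. Hence $v(0,t)=0$, and $v(2,t)=0$ by symmetry.
\end{proof}

\end{document}
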